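\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\WFA}{\mathrm{WF}_{\!A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Analytic Hadamard States of the Dirac Field on a Curved Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every real analytic globally hyperbolic spin spacetime the
Dirac field has a pure quasifree state which satisfies the Hadamard condition
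for the analytic wavefront set. The result covers twisted and chiral fields and
needs no assumption at spatial infinity. The state comes from a least-squares
problem in imaginary time in which no boundary condition is imposed. It has the
Reeh-Schlieder property and can be chosen invariant under the symmetries of an
analytic Cauchy surface. On an analytic Robertson-Walker spacetime it is
homogeneous and isotropic, and it agrees with the optimally truncated adiabatic
vacuum up to an exponentially small error.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the choice of a vacuum-like state for a fermion
field in a time dependent gravitational background. Following the scalar theory
of L\"uders and Roberts~\cite{LR}, Wellmann~\cite{We} defined adiabatic vacua of
finite order for the Dirac field on flat Robertson-Walker spacetimes and
conjectured that they are Hadamard states. A finite order is in general not
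enough. This is known for the scalar field~\cite{JS}, and we check it for
Wellmann's states in Section~\ref{s:rw}. Hollands~\cite{Ho} gave another
definition and proved that his adiabatic states of infinite order are Hadamard.
Radzikowski's microlocal criterion~\cite{Ra} was extended to spinors
in~\cite{Ho,Kr,SV}, and Hadamard states of the Dirac field are now known to exist
on all globally hyperbolic spin spacetimes, see~\cite{GS,MV,CM}.

These constructions determine the two-point function up to a smooth kernel. On a
real analytic spacetime one can ask for more. Strohmaier, Verch and
Wollenberg~\cite{SVW} imposed the Hadamard condition on the \emph{analytic}
wavefront set. This fixes the two-point function up to an analytic kernel and
implies the Reeh-Schlieder property; for further consequences of such conditions
see~\cite{SW}. Borel summation of the adiabatic series, smooth
pseudodifferential calculus and deformation of the spacetime all use cutoff
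functions, and so they do not give states of this kind. For the Klein-Gordon
field existence was proved by G\'erard and Wrochna~\cite{GW}, who used the
Calder\'on projectors of a Wick rotated Dirichlet problem; see
also~\cite{Wr,GMW}. We know of no corresponding theorem for fermions. There the
Reeh-Schlieder property has been proved for ground and KMS states on stationary
spacetimes~\cite{St} and in weaker forms by deformation~\cite{Sa,Da}.

We show that \emph{every field of Dirac type on a real analytic globally
hyperbolic spacetime has a pure analytic Hadamard state}
(Theorem~\ref{t:main}). The idea of a Wick rotation near a Cauchy surface is
taken from~\cite{GW}, but the Dirichlet problem does not carry over. It is
overdetermined for a first order operator, and for a chiral field in four
dimensions there is no local elliptic boundary condition at all~\cite{AB}. One
also has to secure the fermionic positivity condition $0\le Q\le1$. We replace the
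boundary value problem by two least-squares problems, which measure how well
given Cauchy data can be continued to the two directions of imaginary time. Their
solution operators $X_+$ and $X_-$ are positive contractions, and the state is the
positive spectral projection of $X_+-X_-$. Positivity and purity are then
automatic. Spectral projections of operators averaged over real time have been
used before to define fermionic states, see~\cite{FL}.

\section{Dirac field}
This section fixes the class of field equations and puts them into Hamiltonian
form near a Cauchy surface.

Throughout, $(M,g)$ is a connected, real analytic, globally hyperbolic spacetime
of dimension $n+1\ge2$ and signature $(+,-,\ldots,-)$. Let $E$ be an analytic
complex vector bundle over $M$ with an analytic connection, and let $E^+$ be the
bundle of antilinear functionals on $E$.

\begin{definition}
A first order operator $D:C^\infty(E)\to C^\infty(E^+)$ with analytic
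coefficients and principal part $-i\gamma^\mu\partial_\mu$ is of Dirac type if
\begin{enumerate}
\item $D$ is formally selfadjoint for the volume element of $g$;
\item the hermitian form $\gamma(k)=\gamma^\mu k_\mu$ is positive definite for
future directed timelike $k$;
\item there are analytic bundle maps $\tilde\gamma(k):E^+\to E$, linear in $k$,
with $\tilde\gamma(k)\gamma(k)=g^{\mu\nu}k_\mu k_\nu\mathbf 1$.
\end{enumerate}
\end{definition}

The main example is $-i\gamma^a\nabla_a+m$ on the spinor bundle, where $E^+$ is
identified with $E$ by the Dirac adjoint. Any spin structure will do, since a
covering of the analytic frame bundle is analytic. One may couple to an analytic
unitary gauge field and add any analytic selfadjoint potential. In even
dimensions the Weyl operators, twisted or not, are also of Dirac type.

\begin{lemma}\label{l:cauchy}
$M$ contains an analytic spacelike Cauchy surface.
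\end{lemma}
\begin{proof}
By~\cite{BS} there is a smooth function $T$ with timelike gradient which takes
every real value on every inextendible causal curve. Analytic functions are dense
in the strong $C^1$ topology~\cite[Ch.~2, \S5]{Hi}. Hence there is an analytic
$T'$ with timelike gradient and $|T'-T|<1$. On an inextendible causal curve $T'$
is strictly monotone and unbounded in both directions, so $\{T'=0\}$ is a Cauchy
surface.
\end{proof}

Fix any analytic spacelike Cauchy surface $\Sigma$. Near $\Sigma$ choose analytic
coordinates $(t,x)$, $x\in\Sigma$, with $\Sigma=\{t=0\}$, $t$ increasing to the
future and
\[
 g=e^{\alpha(t,x)}(dt^2-h_t).
\]
Gaussian normal coordinates, for which $\alpha=0$, are always a possible choice.
We write $h=h_0$ and denote its volume element by $d\mu$. The metric $h$ need not
be complete.

Parallel transport along the $t$-lines identifies $E$ with the pull-back of
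$E|_\Sigma$. Let $\nu\,dt\,d\mu$ be the volume element of $g$ and put
$G=\nu\gamma(dt)$. We use $G|_{t=0}$ as fibre metric, so that $G$ becomes a
positive analytic endomorphism. Then $G^{-1/2}\nu DG^{-1/2}=-i\partial_t+H(t)$.
After the analytic substitution $u\mapsto G^{1/2}u$ the field equation therefore
reads
\begin{equation}\label{e:ham}
 i\partial_tu=H(t)u .
\end{equation}
By condition (1), $H(t)$ is formally symmetric in the Hilbert space of Cauchy data
$\cH=L^2(\Sigma,E;d\mu)$. In a chart and an orthonormal frame we have
\begin{equation}\label{e:loc}
 H=iA^j\partial_j+iA^0,\qquad (A^j)^*=A^j\quad(1\le j\le n),\qquad
 (A^j\xi_j)^2=|\xi|^2_{h_t}\mathbf 1 .
\end{equation}
The last identity holds because condition (3) confines the eigenvalues of
$A^j\xi_j$ to $\pm|\xi|_{h_t}$.

The equation $Du=0$ is symmetric hyperbolic, so the following result applies.
\begin{theorem}[Dimock~\cite{Di}, B\"ar~\cite{Ba}]
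$D$ has unique retarded and advanced fundamental solutions $S^\pm$, with
$\supp S^\pm F\subset J^\pm(\supp F)$. The Cauchy problem on $\Sigma$ is well
posed, and solutions propagate causally.
\end{theorem}
By the energy estimate, the map from Cauchy data to solutions extends to a
continuous operator $U:\cH\to L^2_{\rm loc}(M,E)$. Its adjoint maps
$C_0^\infty(E^+)$ to $\cH$, and Green's formula gives
$S:=S^+-S^-=iUU^*$.

\section{Quantization}
The field algebra is the CAR algebra over $\cH$. Its generators $B(f)$ depend
antilinearly on $f\in\cH$ and satisfy
\[
 \{B(f),B(f')\}=0,\qquad\{B(f),B(f')^*\}=(f,f')\mathbf 1 .
\]
The algebra $\mathcal F(\mathcal O)$ of an open set $\mathcal O\subset M$ is
generated by the fields $B(U^*F)$ with $\supp F\subset\mathcal O$.

Every operator $0\le Q\le1$ on $\cH$ defines a gauge invariant quasifree state
$\omega_Q$ through $\omega_Q(B(f)B(f')^*)=(f,Qf')$. The state is pure if $Q$ is a
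projection~\cite{Ar}. Its two-point functions are the kernels of
\begin{equation}\label{e:two}
 \Lambda^+=UQU^*,\qquad\Lambda^-=U(1-Q)U^*,\qquad\Lambda^++\Lambda^-=-iS .
\end{equation}
For a projection $P$ the GNS space of $\omega_P$ is the antisymmetric Fock space
over $P\cH\oplus\overline{(1-P)\cH}$, the bar denoting the conjugate space. The
vacuum vector $\Omega$ satisfies $B(f)^*\Omega=Pf$ and
$B(f)\Omega=\overline{(1-P)f}$.

\section{Analytic Hadamard states}
We recall what is needed about the analytic wavefront set and then reduce the
analytic Hadamard condition to a statement on single solutions. Put
\[
 e_{\lambda,y,k}(x)=\exp\bigl(i\lambda k\cdot x-\lambda|x-y|^2/2\bigr).
\]
Let $u$ be a distribution in an analytic chart and $\chi$ a test function equal to
one near $y_0$. A point $(y_0,k_0)$ with $k_0\neq0$ lies outside $\WFA(u)$ if and
only if
\begin{equation}\label{e:fbi}
 |u(\chi\,\overline{e_{\lambda,y,k}})|\le Ce^{-c\lambda}
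\end{equation}
for some $C,c>0$, all $\lambda\ge1$ and all $(y,k)$ near
$(y_0,k_0)$~\cite[\S9.6]{H1}. For a section of a bundle one takes the union over
the components in an analytic frame. The set $\WFA(u)$ contains the smooth
wavefront set. We use three classical facts.
\begin{enumerate}
\item[(W1)] Let $K$ be a scalar differential operator with analytic coefficients
and real principal symbol $\sigma_K$. Then $\sigma_K$ vanishes on
$\WFA(u)\setminus\WFA(Ku)$~\cite[Thm.~8.6.1]{H1}. A segment of a null
bicharacteristic on which $\partial_k\sigma_K\ne0$, and which misses $\WFA(Ku)$,
is contained in $\WFA(u)$ or disjoint from it~\cite{Ka},~\cite[\S7]{H2}.
\item[(W2)] Let $\Gamma$ be an open convex cone. Suppose $w(x+iy)$ is holomorphic
for $x$ in an open set and small $y\in\Gamma$, and $|w|\le C|y|^{-N}$. Then $w$ has
a distributional boundary value, and the covectors $k$ in its analytic wavefront
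set satisfy $k\cdot y\ge0$ for all $y\in\Gamma$~\cite[Thms.~3.1.15, 8.4.8]{H1}.
\item[(W3)] If $\WFA(u)$ contains no pair of opposite covectors and $u$ vanishes
on a nonempty open subset of a connected manifold, then
$u=0$~\cite[Thm.~8.5.6$'$]{H1},~\cite{SVW}.
\end{enumerate}
The extension of (W1) to the systems that occur here is given in the appendix.

Let $\cN^\pm$ be the set of nonzero null covectors $k$ with $\mp k(X)>0$ for future
directed timelike vectors $X$. With this sign a wave $e^{-iEt}$, $E>0$, belongs to
$\cN^+$. Write $(p,k)\sim(q,l)$ if both points lie on the same null
bicharacteristic, and set
\[
 \cC^\pm=\{(p,k;q,-l):(p,k)\sim(q,l),\ k\in\cN^\pm\}.
\]

\begin{definition}[cf.~\cite{SVW,GW}]
$\omega_Q$ is an analytic Hadamard state if $\WFA(\Lambda^\pm)\subset\cC^\pm$.
\end{definition}

Such a state is in particular a Hadamard state. For the Dirac field the smooth
wavefront sets then fill out $\cC^\pm$~\cite[Remark~IV.1]{Ho}, so the inclusions
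are equalities.

\begin{proposition}\label{p:crit}
Let $0\le Q\le1$, and suppose that for every $f\in\cH$
\begin{equation}\label{e:crit}
 \WFA(UQf)\subset\cN^+,\qquad\WFA(U(1-Q)f)\subset\cN^- .
\end{equation}
Then $\omega_Q$ is an analytic Hadamard state.
\end{proposition}
\begin{proof}
Let $(y_0,k_0)\notin\cN^+$, $k_0\ne0$. Let $F_{\lambda,y,k}$ be
$\chi e_{\lambda,y,k}$ times an analytic frame section of $E^+$. For
$j\in\mathbf N$ consider the set of $f\in\cH$ with
\[
 |(f,QU^*F_{\lambda,y,k})|\le je^{-\lambda/j}\quad\text{whenever }\lambda\ge1,\
 |y-y_0|+|k-k_0|\le1/j .
\]
These sets are closed and absolutely convex. By \eqref{e:fbi} and \eqref{e:crit}
they cover $\cH$. By Baire's theorem one of them contains a ball around $0$. Hence
$\|QU^*F_{\lambda,y,k}\|\le Ce^{-c\lambda}$ for $(y,k)$ near $(y_0,k_0)$.

To test the kernel of $\Lambda^+$ at $(y,k;y',k')$ we must estimate
$(U^*F_{\lambda,y,k},QU^*F_{\lambda,y',-k'})$. The vectors $U^*F_{\lambda,y,k}$ are
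uniformly bounded, and $Q$ can be put on either side. Therefore every
$(p,k;q,k')\in\WFA(\Lambda^+)$ has $k,-k'\in\cN^+\cup\{0\}$. The same holds for
$\Lambda^-$ with $\cN^-$. So the two wavefront sets are disjoint, and by
\eqref{e:two} both lie in $\WFA(S)$. By Lemma~\ref{l:prop} in the appendix,
$\WFA(S)\subset\cC^+\cup\cC^-$.
\end{proof}

The next argument is that of~\cite{SVW}.
\begin{corollary}\label{c:rs}
If a projection $P$ satisfies \eqref{e:crit}, then $\omega_P$ has the
Reeh-Schlieder property: $\Omega$ is cyclic for $\mathcal F(\mathcal O)$ for every
nonempty open $\mathcal O\subset M$.
\end{corollary}
\begin{proof}
Let $f\in P\cH$ be orthogonal to all $PU^*F$ with $\supp F\subset\mathcal O$. Then
$Uf$ vanishes on $\mathcal O$ and $\WFA(Uf)\subset\cN^+$, so $f=0$ by (W3). The
same holds for $1-P$. Thus the fields in $\mathcal O$ and their adjoints create a
dense subspace of the one-particle space from $\Omega$. A product of $j$ of them
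creates the corresponding exterior product, up to vectors with fewer particles.
The claim follows by induction on $j$.
\end{proof}

\section{Dirac equation in imaginary time}
We now show that data which can be continued to one side in imaginary time give
solutions with frequencies of one sign. The coefficients of $H(t)$ extend
holomorphically to a neighborhood of $\{0\}\times\Sigma$ in
$\mathbf C\times\Sigma$. By the identity theorem the formal adjoint of $H(\zeta)$
is $H(\bar\zeta)$. The substitution $t=\mp is$ turns \eqref{e:ham} into $L_\pm v=0$,
where
\[
 L_\pm=\partial_s\pm H(\mp is).
\]
The formal adjoint of $L_\pm$ is $-L_\mp$. Let $W$ be a relatively open subset of
$[0,\infty)\times\Sigma$ on which these operators are defined. We say that $v$
solves $L_\pm v=F$ in $W$ with boundary value $f$ if
\begin{equation}\label{e:weak}
 (f,\varphi|_{s=0})+\int_W\bigl(\langle F,\varphi\rangle+\langle v,L_\mp\varphi\rangle\bigr)
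 \,ds\,d\mu=0\qquad\text{for all }\varphi\in C_0^\infty(W).
\end{equation}
Test functions need not vanish at $s=0$. For locally square integrable $v,F,f$ the
identity extends to compactly supported Lipschitz $\varphi$, so Lipschitz cutoff
functions may be used.

\begin{definition}
$\cA_\pm$ is the linear space of all $f\in\cH$ with the following property. Every
point of $\Sigma$ has a neighborhood $\mathcal U$ such that, for some $s_0>0$,
there is a square integrable solution of $L_\pm v=0$ in $[0,s_0)\times\mathcal U$
with boundary value $f$.
\end{definition}

For the wave equation, statements of the following kind are due to
Schapira~\cite{Sc} and G\'erard and Wrochna~\cite{GW}. We give a direct proof. It
combines the continuation argument of Bony and Schapira~\cite{BoS} with
Garabedian's device of turning a holomorphic equation into a symmetric hyperbolic
system~\cite[Ch.~16]{Ga}.

\begin{proposition}\label{p:wick}
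If $f\in\cA_\pm$, then $\WFA(Uf)\subset\cN^\pm$.
\end{proposition}
\begin{proof}
Time reversal exchanges the signs, so let $f\in\cA_+$. By Lemma~\ref{l:prop},
$\WFA(Uf)$ is a union of null bicharacteristics, and each of them passes over
$\Sigma$. It is therefore enough to show that the covectors $(\xi_0,\xi)$ of
$\WFA(Uf)$ over a point of $\Sigma$ have $\xi_0<0$. We take this point as the origin
of an analytic chart and use an analytic orthonormal frame. The local solution $v$
satisfies
\begin{equation}\label{e:eucl}
 i\partial_sv=A^j(-is,x)\partial_jv+A^0(-is,x)v .
\end{equation}

\emph{Step 1: complex space variables.} By \eqref{e:loc} the system \eqref{e:eucl}
is elliptic near the origin. We use the interior analyticity estimate for elliptic
systems~\cite{MN}: a solution in the unit ball extends holomorphically to a complex
ball around the center, and is bounded there by a multiple of its $L^2$ norm. The
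radius and the multiple depend only on the ellipticity constant and on bounds for
the holomorphic extensions of the coefficients. Apply this to the ball of radius
$s/2$ around $(s,x)$, rescaled to unit size. The rescaled coefficients obey uniform
bounds. We obtain $r,s_1>0$ and $0<c\le1$ such that $v$ extends to a smooth function
$v(s,z)$, holomorphic in $z=x+iy$, near the set
\[
 0<s<s_1,\qquad|x|\le r,\qquad|y|\le cs .
\]
There $|v|\le Cs^{-(n+1)/2}$, and \eqref{e:eucl} remains valid with $z$ in place of
$x$.

\emph{Step 2: complex time.} For fixed $s$ consider the Cauchy problem
\begin{equation}\label{e:gar}
 \partial_tw=A^j\frac{\partial w}{\partial z_j}
 +(A^j)^*\frac{\partial w}{\partial\bar z_j}+A^0w,\qquad w|_{t=0}=v(s,z),
\end{equation}
with the coefficients evaluated at $(t-is,z)$. Its principal part is
\[
 \tfrac12\bigl(A^j+(A^j)^*\bigr)\partial_{x_j}
 +\tfrac1{2i}\bigl(A^j-(A^j)^*\bigr)\partial_{y_j},
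\]
so it is symmetric hyperbolic in the real variables $(t,x,y)$. Since $A^j$ is
hermitian for real arguments, the coefficient of $\partial_{y_j}$ is $O(s)$ for
$|y|\le cs$. Hence there is a $K$, independent of $s$, which bounds the propagation
speed in $x$, while $Ks$ bounds the speed in $y$. For small $t_1$, independent of
$s$, the region
\[
 |t|<t_1,\qquad|x|<r-K|t|,\qquad|y|<(c-K|t|)s
\]
is thus a domain of determinacy of its base, and it contains all points with
$|t|<t_1$, $|x|<r/2$, $|y|<cs/2$. In this region \eqref{e:gar} has a unique smooth
solution, which depends smoothly on $s$. By the energy estimate its $L^2$ norm on
each section $t=\text{const}$ is bounded by a fixed power of $1/s$.

As $A^j$ and $A^0$ are holomorphic, the functions $\partial w/\partial\bar z_l$
solve a homogeneous system with the same principal part and zero data. So they
vanish, and $w$ solves
\begin{equation}\label{e:hol}
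 \partial_tw=A^j(t-is,z)\,\partial_{z_j}w+A^0(t-is,z)\,w .
\end{equation}
Then $(\partial_t-i\partial_s)w$ is holomorphic in $z$ and also solves
\eqref{e:hol}, hence the equation in \eqref{e:gar}. It vanishes at $t=0$ by
\eqref{e:eucl}, and therefore everywhere. Thus $w$ is holomorphic in $(t-is,z)$.
The mean value inequality in $z$ gives $|w|\le Cs^{-N}$ for $|t|<t_1$, $|x|<r/4$,
$|y|<cs/4$ and small $s$. By (W2), $w$ has a boundary value $w_0$ whose analytic
wavefront set lies in $\{\xi_0\le-c|\xi|/4\}$.

\emph{Step 3: the boundary value.} For a test function $\varphi(x)$ let
$\Phi(\zeta)=\int w(\zeta,x)\varphi(x)\,dx$, where $\zeta=t-is$. By \eqref{e:hol},
derivatives in $\zeta$ can be converted into derivatives in $x$ and moved onto
$\varphi$. So all derivatives of $\Phi$ are $O(s^{-N})$ with the same $N$.
Integration in $s$ shows that $\Phi$ is smooth up to $s=0$. Hence $w_0$ is a smooth
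function of $t$ with values in the distributions in $x$. It solves \eqref{e:ham},
and its value at $t=0$ is $\lim_{s\to0}v(s,\cdot)$, which equals $f$ by
\eqref{e:weak}. Local uniqueness for the Cauchy problem gives $w_0=Uf$ near the
origin.
\end{proof}

\section{Construction of the state}
It remains to find a projection $P$ with $\Ran P\subset\cA_+$ and
$\Ran(1-P)\subset\cA_-$. We work in a layer above $\Sigma$ which is thin compared
with the scale on which the coefficients vary.

Call $r\in(0,1]$ \emph{admissible} at $x\in\Sigma$ if the closed ball
$\bar B(x,r)$ of the metric $h$ is compact and is covered by a chart and an
orthonormal frame with the following properties.
\begin{enumerate}
\item $h_{ij}(x)=\delta_{ij}$, and
$\frac12(\delta_{ij})\le(h_{ij})\le2(\delta_{ij})$ on the ball.
\item The coefficients of $H(\zeta)$ extend to smooth functions on
$\{|\zeta|\le r\}\times\bar B(x,r)$ which are holomorphic in $\zeta$.
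\item On this set $H(\zeta)u=H_0u+\partial_j(a^ju)+bu$, where
$H_0=iA^j(0,x)\partial_j$ has constant coefficients,
$\sum_j\sup|a^j|\le\frac18$ and $\sup|b|\le1/r$.
\end{enumerate}
Any radius smaller than an admissible one is admissible. Let $\rho(x)$ be the
supremum of the admissible radii. By continuity of the coefficients, $\rho$ is
locally bounded below by a positive constant. Hence
\[
 \ell(x)=\tfrac14\inf_{x'\in\Sigma}\bigl(\rho(x')+\dist(x,x')\bigr)
\]
is positive, has Lipschitz constant at most $\frac14$, and satisfies
$\ell\le\rho/4$. In particular $3\ell(x)$ is admissible at $x$. With a constant
$0<\theta\le\frac1{16}$ we put
\[
 \eps=\theta\ell,\qquad W=\{0\le s<\eps(x)\},\qquad W'=\{\eps(x)/2\le s<\eps(x)\},
\]
and we let $\cK$ be the space of sections which are square integrable over $W$ for
the measure $2\eps^{-1}ds\,d\mu$.

\begin{lemma}\label{l:est}
There are constants $\theta$ and $C$, depending only on $n$, with the following
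property. Let $v\in\cK$, $\eps F\in\cK$ and $f\in\cH$. Extend $v$ and $F$ by zero,
and suppose that
\[
 L_\pm v=F+\delta(s)\otimes f\qquad\text{in }\{|s|<\ell(x)\}.
\]
Then $\|v\|_\cK\le C\bigl(\|f\|+\|\eps F\|_\cK\bigr)$.
\end{lemma}
\begin{proof}
Fix a center $x$ and write $B_x=B(x,\ell(x))$ and $d=2\eps(x)$. We work in an
admissible chart for the radius $3\ell(x)$. On $B_x$ we have
$\frac38d\le\eps\le\frac58d$. For distributions on $\mathbf R^{n+1}$ define
\[
 \|\Phi\|_*^2=(2\pi)^{-n-1}\int
 \frac{|\hat\Phi(\sigma,\xi)|^2}{\sigma^2+|\xi|^2+d^{-2}}\,d\sigma\,d\xi .
\]
In terms of the Euclidean $L^2$ norm,
\begin{equation}\label{e:star}
 \|\Phi\|_*\le d\|\Phi\|,\qquad\|\partial_j\Phi\|_*\le\|\Phi\|,\qquad
 \|\delta(s)\otimes f\|_*\le d^{1/2}\|f\| .
\end{equation}

Let $\Phi\in L^2$ be supported in $[0,d]\times\bar B_x$. By the Cauchy-Schwarz
inequality in $s$, the frequencies $|\sigma|<1/d$ carry at most the fraction $1/\pi$
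of $\|\Phi\|^2$. By \eqref{e:loc} the symbol of $\partial_s\pm H_0$ multiplies the
length of every vector by $(\sigma^2+|\xi|^2)^{1/2}$. Therefore
\[
 \|(\partial_s\pm H_0)\Phi\|_*^2\ge\tfrac12(1-1/\pi)\|\Phi\|^2\ge\tfrac14\|\Phi\|^2 .
\]
By property (3) and \eqref{e:star}, the remaining part of $L_\pm\Phi$ has $*$-norm
at most $\frac14\|\Phi\|$. Thus $\|\Phi\|\le4\|L_\pm\Phi\|_*$.

We apply this to $\Phi=\chi_xv$, where
$\chi_x=\max\{0,1-\dist(x,\cdot)/\ell(x)\}$. The commutator $[L_\pm,\chi_x]$ is a
matrix function supported in $\bar B_x$ and bounded by $C/\ell(x)=2C\theta/d$. We
use \eqref{e:star}, square the result and divide by $d$. This gives
\begin{equation}\label{e:local}
 \int\chi_x^2\frac{|v|^2}{\eps}\,ds\,d\mu\le C\int_{B_x}
 \Bigl(|f|^2+\int\Bigl(\eps|F|^2+\theta^2\frac{|v|^2}{\eps}\Bigr)ds\Bigr)d\mu
\end{equation}
with $C$ depending only on $n$.

Now integrate \eqref{e:local} over the centers with the measure
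$\ell(x)^{-n}d\mu(x)$. If $x'\in B_x$, then $\dist(x,x')\le\frac43\ell(x')$ and
$\frac23\ell(x')\le\ell(x)\le\frac43\ell(x')$. If
$\dist(x,x')\le\frac14\ell(x')$, then $\chi_x(x')\ge\frac12$. By property (1), balls
around $x'$ of radius at most $2\ell(x')$ have volume comparable to the Euclidean
one. Hence, for every $x'$,
\[
 \int\chi_x(x')^2\,\ell(x)^{-n}d\mu(x)\ge c,\qquad
 \int 1_{B_x}(x')\,\ell(x)^{-n}d\mu(x)\le C,
\]
with positive constants depending only on $n$. We arrive at
\[
 \|v\|_\cK^2\le C\bigl(\|f\|^2+\|\eps F\|^2_\cK+\theta^2\|v\|_\cK^2\bigr).
\]
The last term is finite by assumption, and for small $\theta$ it can be absorbed on
the left.
\end{proof}

We fix this $\theta$. For $v\in\cK$ let $v'=1_{W'}v$. Define
\begin{align*}
 Z_\pm&=\{(f,v)\in\cH\oplus\cK:\ L_\pm v=0\text{ in $W$ with boundary value }f\},\\
 Z'_\pm&=\{(f,v'):(f,v)\in Z_\pm\}.
\end{align*}
No condition is imposed at the top of the layer. By \eqref{e:weak},
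\begin{equation}\label{e:perp}
 Z_\pm=\bigl\{(\varphi|_{s=0},\tfrac12\eps L_\mp\varphi):
 \varphi\in C_0^\infty(W)\bigr\}^\perp ,
\end{equation}
so $Z_\pm$ is closed. The following proposition is the central step.

\begin{proposition}\label{p:X}
For every $f_0\in\cH$ the functional
\[
 \|f-f_0\|^2+\|v'\|^2_\cK
\]
has a unique minimizer $(f,v)\in Z_\pm$. The map $X_\pm:f_0\mapsto f$ is linear and
selfadjoint, and
\[
 0\le X_\pm\le1,\qquad\Ran X_\pm\subset\cA_\pm,\qquad\Ran(1-X_\pm)\subset\cA_\mp .
\]
\end{proposition}
\begin{proof}
Let $(f,v)\in Z_\pm$. Choose a smooth function $\chi_0$ which is $1$ on
$(-\infty,\frac12]$ and $0$ on $[\frac34,\infty)$, and set $\chi=\chi_0(s/\eps(x))$.
Then $\chi v$ satisfies the hypothesis of Lemma~\ref{l:est} with
$F=[L_\pm,\chi]v$, and $|\eps F|\le C|v'|$. Since $1-\chi$ vanishes on
$W\setminus W'$, we obtain
\[
 \|v\|_\cK\le C\bigl(\|f\|+\|v'\|_\cK\bigr).
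\]
So the map $Z_\pm\to Z'_\pm$ is an isomorphism, and $Z'_\pm$ is closed in
$\cH\oplus\cK$. The minimizer therefore exists and is unique: $(f,v')$ is the
orthogonal projection of $(f_0,0)$ onto $Z'_\pm$. Thus $X_\pm$ is the compression of
an orthogonal projection to $\cH$, and $0\le X_\pm\le1$. The solution $v$ shows that
$f\in\cA_\pm$.

The residual $(f_0-f,-v')$ is orthogonal to $Z'_\pm$. Its second component is
supported in $W'$, so it is also orthogonal to $Z_\pm$. By \eqref{e:perp} there are
$\varphi_j\in C_0^\infty(W)$ with
\[
 \varphi_j|_{s=0}\to f_0-f\ \text{ in }\cH,\qquad
 \tfrac12\eps L_\mp\varphi_j\to-v'\ \text{ in }\cK .
\]
Lemma~\ref{l:est}, applied to $\varphi_i-\varphi_j$, shows that $\varphi_j$
converges in $\cK$. The limit solves $L_\mp\varphi=-2v'/\eps$ in $W$ with boundary
value $f_0-f$. The right side vanishes for $s<\eps/2$. Hence $f_0-f\in\cA_\mp$.
\end{proof}

By a \emph{symmetry of $\Sigma$} we mean an automorphism of $E$ which preserves $D$
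and the connection, and which covers an isometry of $M$ that near $\Sigma$ has the
form $(t,x)\mapsto(t,\phi(x))$. In Gaussian coordinates every isometry that
preserves $\Sigma$ and the time orientation has this form.

\begin{theorem}\label{t:main}
Let $D$ be of Dirac type on a real analytic globally hyperbolic spacetime, and let
$\Sigma$ be an analytic spacelike Cauchy surface; one exists by
Lemma~\ref{l:cauchy}. Put
\[
 Y=X_+-X_-,\qquad P=1_{(0,1]}(Y).
\]
Then $\omega_P$ is a pure, gauge invariant, quasifree analytic Hadamard state. It
has the Reeh-Schlieder property and is invariant under all symmetries of $\Sigma$.
\end{theorem}
\begin{proof}
We have $-1\le Y\le1$. By Proposition~\ref{p:X}, the operator $1+Y=X_++(1-X_-)$ has
range in $\cA_+$, and $1-Y=(1-X_+)+X_-$ has range in $\cA_-$. The functions
$1_{(0,1]}(y)/(1+y)$ and $1_{[-1,0]}(y)/(1-y)$ are bounded on $[-1,1]$. By the
spectral theorem
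\[
 \Ran P\subset\Ran(1+Y)\subset\cA_+,\qquad\Ran(1-P)\subset\Ran(1-Y)\subset\cA_- .
\]
Proposition~\ref{p:wick} gives \eqref{e:crit}, and Proposition~\ref{p:crit} and
Corollary~\ref{c:rs} apply.

A symmetry of $\Sigma$ preserves $h$ and the fibre metric and commutes with
$H(\zeta)$. It carries admissible charts to admissible charts, so it preserves
$\rho$ and $\eps$. It therefore acts unitarily on $\cH\oplus\cK$, leaves $Z'_\pm$
invariant, and commutes with $X_\pm$ and $P$.
\end{proof}

Suppose that there is a charge conjugation, that is, a fibrewise antiunitary
involution which anticommutes with $H(t)$ for real $t$. It exchanges $L_+$ and
$L_-$ and so reverses the sign of $Y$. The proof applies equally to
$Q=P+\frac12 1_{\{0\}}(Y)$, which is mapped to $1-Q$. Thus there is also an analytic
Hadamard state invariant under charge conjugation. It is pure if $Y$ is injective.

\section{Adiabatic vacuum states}\label{s:rw}
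We return to the setting of~\cite{We}. Let $g=e^{\alpha(\tau)}(d\tau^2-h)$, where
$\alpha$ is analytic and $(\Sigma,h)$ is $S^3$, $\mathbf R^3$ or hyperbolic space.
We take $t=\tau$ and $D=-i\gamma^a\nabla_a+m$. By Theorem~\ref{t:main} the state
$\omega_P$ is homogeneous and isotropic. The function $\eps$ is constant, and
\[
 H(\tau)=H_\Sigma+\tilde m(\tau)\gamma^0,\qquad\tilde m=me^{\alpha/2}.
\]
The massless Hamiltonian $H_\Sigma$ is essentially selfadjoint on $C_0^\infty$, is
injective and anticommutes with $\gamma^0$; see~\cite{Ho} for its eigenfunctions.
The operators $\sigma_3=\operatorname{sgn}H_\Sigma$ and $\sigma_1=\gamma^0$ commute
with $k=|H_\Sigma|$ and act as Pauli matrices. So $H(\tau)$ is the matrix function
$H_k(\tau)=k\sigma_3+\tilde m(\tau)\sigma_1$ of $k$. Let $V_k$ solve
$i\dot V_k=H_kV_k$ with $V_k(0)=\mathbf 1$, and put
\[
 T_k=\frac2\eps\int_{\eps/2}^{\eps}V_k(-is)^*V_k(-is)\,ds .
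\]

\begin{proposition}\label{p:modes}
$P$ is a $2\times2$ matrix function $P_k$ of $k$. If the eigenvalues of $T_k$ are
distinct, $P_k$ is the eigenprojection of the smaller one. Otherwise $P_k=0$.
\end{proposition}
\begin{proof}
By essential selfadjointness, \eqref{e:weak} extends to test functions with values
in the domain of $H_\Sigma$. On bounded spectral subspaces of $k$ it becomes an
ordinary differential equation. So $Z_\pm$ consists of the pairs
$(f,V_k(\mp is)f)$ whose second component lies in $\cK$. Minimizing on each such
subspace gives $X_+=(1+T_k)^{-1}$, and the same formula for $X_-$ with $V_k(is)$ in
place of $V_k(-is)$.

We have $V_k(is)^*V_k(-is)=\mathbf 1$ and $\det V_k=1$. Hence $V_k(is)^*V_k(is)$ is
the inverse of $V_k(-is)^*V_k(-is)$, and the inverse of a $2\times2$ matrix $T$ of
determinant one is $\operatorname{tr}T-T$. Therefore
\[
 Y=(1+T_k)^{-1}-(1+\operatorname{tr}T_k-T_k)^{-1},
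\]
and the claim follows.
\end{proof}

If $\tilde m$ is constant, $T_k$ is a decreasing function of $H_k$, and $\omega_P$ is
the ground state of $H$. In general we compare $P_k$ with the adiabatic expansion.
The ratio $z=u_2/u_1$ of the components of a mode satisfies
\begin{equation}\label{e:ric}
 i\dot z=\tilde m(1-z^2)-2kz .
\end{equation}
This equation has the formal solution $\sum_{j\ge1}z_jk^{-j}$ with
\begin{equation}\label{e:rec}
 z_1=\frac{\tilde m}2,\qquad
 z_{j+1}=-\frac12\Bigl(i\dot z_j+\tilde m\sum_{a=1}^{j-1}z_az_{j-a}\Bigr).
\end{equation}
Let $z^{(r)}$ be the sum of the first $r$ terms. The projection $P_k^{(r)}$ onto the
line through $(1,z^{(r)}(0))$ describes an adiabatic vacuum of order $r$ at
$\tau=0$. Factorial bounds for such expansions are familiar from adiabatic
theory~\cite{Ne}. The point of the next theorem is that the single state $\omega_P$
realizes them for all $r$.

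\begin{theorem}\label{t:ad}
There is a constant $C$ such that
\[
 \|P_k-P_k^{(r)}\|\le(r+1)!\,(C/k)^{r+1}\qquad\text{for all }r\ge1,\ k\ge C(r+1).
\]
For $r+1=\lfloor k/(eC)\rfloor$ the right side is at most $e^{1-k/(eC)}$.
\end{theorem}
\begin{proof}
By admissibility $\tilde m$ is holomorphic on $|\zeta|<2\eps$ and bounded there by
some $b$. Put $\|z\|_j=\sup(2\eps-|\zeta|)^j|z(\zeta)|$. Cauchy's estimate gives
$\|\dot z\|_{j+1}\le e(j+1)\|z\|_j$. Moreover $2\eps\le1$ and
$\sum_{a=1}^{j-1}a!(j-a)!\le j!$. Induction in \eqref{e:rec} yields
$\|z_j\|_j\le((e+b)/2)^jj!$. So on $|\zeta|\le\eps$ we have
\[
 |z_j|k^{-j}\le t_j:=j!\,(C_1/k)^j,\qquad C_1=(e+b)/(2\eps).
\]
Let $k\ge\max\{2C_1(r+1),2b\}$. Then $t_{j+1}\le t_j/2$ for $j\le r$, and
$|z^{(r)}|\le\frac12$. Inserting $z^{(r)}$ into \eqref{e:ric} leaves the remainder
\[
 R=-2z_{r+1}k^{-r}+\tilde m\sum_{a,a'\le r<a+a'}z_az_{a'}k^{-a-a'} .
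\]
The sum is bounded by $2\sum_{a=1}^rt_at_{r+1-a}\le2t_{r+1}$, so
$|R|\le4kt_{r+1}$.

On the segment $\zeta=-is$ equation \eqref{e:ric} reads
$dz/ds=2kz-\tilde m(1-z^2)$. The closed unit disc is invariant under this flow for
decreasing $s$. Let $z$ be the solution which equals $z^{(r)}$ at $s=\eps$. The
difference $\Delta=z-z^{(r)}$ satisfies
\[
 \frac{d\Delta}{ds}=\bigl(2k+\tilde m(z+z^{(r)})\bigr)\Delta+R,\qquad\Delta|_{s=\eps}=0 .
\]
The bracket has real part at least $k$, so $|\Delta(0)|\le4t_{r+1}$.

The mode $u$ with $u(0)=(1,z(0))$ obeys $\partial_su_1=-(k+\tilde mz)u_1$. Hence
$|u(-is)|^2\le2e^{-ks}$, and the unit vector $w$ in the direction of $u(0)$ satisfies
$(w,T_kw)\le2e^{-k\eps/2}$. Since $\det^{1/2}$ is concave on positive $2\times2$
matrices, $\det T_k\ge1$. So the larger eigenvalue of $T_k$ is at least
$\frac12e^{k\eps/2}$. For large $k$ the eigenvalues are thus distinct, and
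Proposition~\ref{p:modes} gives $\|(1-P_k)w\|\le2e^{-k\eps/2}$. Altogether
\[
 \|P_k-P_k^{(r)}\|\le4t_{r+1}+2e^{-k\eps/2}.
\]
It remains to use $e^{-x}\le(r+1)!\,x^{-r-1}$ with $x=k\eps/2$. The last assertion
follows from $j!\le j^j$.
\end{proof}

Finally we show that the conjecture of~\cite{We} cannot hold as stated. Definition~5
of that paper selects a line in each two-dimensional mode space by prescribing
$\dot a_1/a_1$, where $a_1$ is the component of the mode in an eigenspace of
$\gamma^0$.

\begin{proposition}
Let $\Sigma=\mathbf R^3$, $m=0$ and $\alpha=c\tau$ with $c\neq0$. Then for no $r$ is
the adiabatic vacuum of order $r$ of~\cite{We} a Hadamard state.
\end{proposition}
\begin{proof}
In this case the iterates of~\cite{We} do not depend on $\tau$. The prescription
becomes $\dot a_1/a_1=i\Omega^{(r)}-3c/4$, with
\[
 \Omega^{(0)}=k,\qquad
 (\Omega^{(r+1)})^2=k^2+\tfrac9{16}c^2-\tfrac{3i}2c\,\Omega^{(r)},
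\]
where we take the root asymptotic to $k$. The fixed point is $\Omega^*=k-3ic/4$. The
errors $e_r=\Omega^{(r)}-\Omega^*$ satisfy $e_0=3ic/4$ and
$e_{r+1}(\Omega^{(r+1)}+\Omega^*)=-\frac{3i}2ce_r$. Hence
\[
 \frac{\dot a_1}{a_1}=ik+ie_r,\qquad
 e_r=\frac{3ic}4\Bigl(-\frac{3ic}{4k}\Bigr)^r\bigl(1+O(1/k)\bigr),
\]
and $e_r$ is analytic in $1/k$ for large $k$. The range and the kernel of $P_k$
correspond to $\dot a_1/a_1=\mp ik$. So the prescribed line makes an angle of exact
order $k^{-r-1}$ with the kernel of $P_k$. Depending on whether the line is counted
as negative or positive frequency, the projection of the state differs from $P$ at
large momenta by a classical Fourier multiplier of exact order $-r-1$ or $0$. Such an
operator does not have a smooth kernel. But $\omega_P$ is Hadamard, and the
two-point functions of two Hadamard states differ by a smooth kernel~\cite{Ho,SV}.
\end{proof}

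\section{Appendix}
Here we derive the propagation results for systems from the scalar statement (W1).

\begin{lemma}\label{l:sys}
{\rm(W1)} holds for systems
$K=c^{\mu\nu}\partial_\mu\partial_\nu+B^\mu\partial_\mu+C$ with analytic
coefficients, where the $c^{\mu\nu}$ are real scalars and $B^\mu$, $C$ are matrices.
\end{lemma}
\begin{proof}
Write $K=K_1+iK_2$, where $K_1$ and $K_2$ have real coefficients. The real system
$\left(\begin{smallmatrix}K_1&-K_2\\K_2&K_1\end{smallmatrix}\right)$ maps
$(u,-iu)$ to $(Ku,-iKu)$. So we may assume that $B^\mu$ and $C$ are real, while $u$
stays complex valued.

Introduce real variables $\eta_a$, one for each component, with dual variables
$\vartheta$. Put $\tilde u(x,\eta)=\sum_a\eta_au_a(x)$. Since
$u_a=\partial\tilde u/\partial\eta_a$, we have
\[
 \WFA(\tilde u)=\{(x,\eta;k,0):(x,k)\in\WFA(u)\}.
\]
The scalar operator
\[
 \tilde K=c^{\mu\nu}\partial_\mu\partial_\nu
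 +\sum_{a,b}\eta_a\bigl(B^\mu_{ab}\partial_\mu+C_{ab}\bigr)\frac\partial{\partial\eta_b}
\]
satisfies $\tilde K\tilde u=\widetilde{Ku}$. Its principal symbol
$-c^{\mu\nu}k_\mu k_\nu-k_\mu\,\eta\cdot B^\mu\vartheta$ is real. The set
$\vartheta=0$ is invariant under its Hamiltonian flow. On this set $(x,k)$ follows
the flow of $-c^{\mu\nu}k_\mu k_\nu$, and $\eta$ solves a linear equation. So every
bicharacteristic of $K$ lifts, and (W1) for $\tilde K$ gives (W1) for $K$.
\end{proof}

\begin{lemma}\label{l:prop}
If $Du=0$, then $\WFA(u)$ is a union of maximal null bicharacteristics. The kernel
of $S$ satisfies $\WFA(S)\subset\cC^+\cup\cC^-$.
\end{lemma}
\begin{proof}
In a local frame $K=i\tilde\gamma^\mu\partial_\mu D$ has principal part
$g^{\mu\nu}\partial_\mu\partial_\nu$. The first claim thus follows from
Lemma~\ref{l:sys}.

Let $(p,k;q,k')\in\WFA(S)$. Since $iS$ is hermitian, we may assume $k\ne0$. Apply
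Lemma~\ref{l:sys} on $M\times M$, with $K$ acting in the first variable. It shows
that $k$ is null and that the whole curve $(p(\lambda),k(\lambda);q,k')$ lies in
$\WFA(S)$, where $(p(\lambda),k(\lambda))$ is the bicharacteristic through $(p,k)$.

Suppose that this curve misses the conormal bundle of the diagonal, which contains
$\WFA(KS^\pm)$. Far enough in the past $p(\lambda)\notin J^+(q)$, and then $S^+$
vanishes near $(p(\lambda),q)$, because the causal relation is closed. By
propagation the curve misses $\WFA(S^+)$. Going to the future, we find that it also
misses $\WFA(S^-)$. This contradicts $S=S^+-S^-$. Hence
$(p(\lambda),k(\lambda))=(q,-k')$ for some $\lambda$, which is the claim.
\end{proof}

\end{document}
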